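# Dirac-Sea Back-Reaction and Topologically Trapped Charge Carriers on Lorentz-Violating Kinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of two-dimensional fermions trapped by a Lorentz-violating $\phi^4$ kink is known when the kink is held fixed. We remove this approximation by including the full renormalized Dirac sea in the scalar field equation. For every value of the couplings and of the scalar velocity $v_\phi$, we prove that there is exactly one static planar wall up to translation, and that it is odd and monotone. We obtain explicit two-sided bounds on its slope, on every trapped band and on the number of bands. They reduce to the fixed-kink spectrum when the back-reaction is switched off. Massive bands exist if and only if $v_\phi/v_F$ exceeds half the ratio of the tree-level scalar mass to the fermion mass, however strong the back-reaction is. Above this threshold the sea narrows the wall and expels bands, and at strong coupling exactly one survives.

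## I. INTRODUCTION

Topological defects bind fermions in many settings, from particle physics and cosmology to condensed matter. The simplest case is the scalar kink, whose zero mode was found by Jackiw and Rebbi [1]. In a two-dimensional (2D) Dirac material the kink is a domain wall and the zero mode is a conducting channel [2]. A smooth wall also carries massive bands [3], and channels at walls have been imaged in bilayer graphene [4].

Chu and Vachaspati [5] computed all the bound states on a fixed $\phi^4$ kink. Correa, de Paula, de Souza Dutra and Frederico [6] extended the solution to 2D materials, where lattice modes and electrons have different velocities. They showed that this Lorentz violation controls the number of trapped bands. Both works neglect the force that the fermions exert on the wall.

The force due to one occupied level has been studied analytically and numerically [7], but the Dirac sea contributes at the same order [8]. With the sea included the field equation is nonlocal. Exact solutions are known in two special situations. One is the $\phi^4$ model with scalar mass equal to twice the fermion mass, solved by Campbell and Liao [9]. The other is the Gross–Neveu model, in $1+1$ [10] and $2+1$ dimensions [11]. For general couplings, Naculich [12] used a WKB functional and a $\tanh$ ansatz, and Weigel and Saadatmand [8] minimized numerically over a five-parameter family. A recent study computes one-loop mass shifts about the classical kink [13]. Rigorous results on kinks exist for a lattice model of polyacetylene [14]. To our knowledge, neither existence, nor uniqueness, nor a controlled estimate of the spectrum has been obtained for the continuum problem at general couplings.

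In the present work we supply all three for the model of Ref. [6]. The scalar is classical and the fermion loop is exact, which is the leading order in the number of flavors. The key step is that both the field equation and a first-order derivative of it obey maximum principles. The main results are the slope bounds (25) and the spectral statements (28)–(30) and (33).

The paper is organized as follows. Section II derives the self-consistent equation. Section III constructs its solution, proves uniqueness and bounds the slope. Section IV treats the fermion spectrum, Section V discusses the consequences, and Section VI concludes.

## II. EXTENDED LAGRANGIAN WITH BACK-REACTION

We set $\hbar=v_F=1$ and take $N$ two-component fermions, counting spin and valley:

$$
\mathcal L=\tfrac12(g^{\mu\nu}+k^{\mu\nu})\partial_\mu\phi\,\partial_\nu\phi-\tfrac\lambda4(\phi^2-\eta^2)^2+\sum_{j=1}^N\bar\psi_j(i\gamma^\mu\partial_\mu-g\phi)\psi_j .\tag{1}
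$$

The constant vector couplings of Ref. [6] can be absorbed in the phase of $\psi_j$. For a static field $\phi(z)$, the tensor $k^{\mu\nu}$ enters only through $v_\phi^2=1-k^{zz}>0$. We define

$$
G=g\eta,\qquad x=Gz,\qquad m=\phi/\eta,\qquad q=1-m^2,\qquad U=m'-q .
$$

In units of $G$, the Dirac Hamiltonian at momentum $k$ along the wall is

$$
H=\begin{pmatrix}k&Q^\dagger\\ Q&-k\end{pmatrix},\qquad Q=\partial_x+m ,\tag{2}
$$

and $\bar\psi\psi=\psi^\dagger\sigma_1\psi$. Its square is $k^2+\mathrm{diag}(H_+,H_-)$, where

$$
H_\pm=-\partial_x^2+m^2\mp m',\qquad H_-=-\partial_x^2+1+U .\tag{3}
$$

To sum over the sea, we write $\mathrm{sgn}\,H=\pi^{-1}\int dp_0\,H(H^2+p_0^2)^{-1}$ and put $p^2=k^2+p_0^2$. Since $Q(H_++p^2)^{-1}=(H_-+p^2)^{-1}Q$, each flavor gives

$$
\langle\bar\psi\psi\rangle=-\frac{G^2}{2\pi}\int_0^\infty p\,dp\;S_p,\qquad S_p=2mD-D' .\tag{4}
$$

Here $D(x)$ is the diagonal of the kernel of $(H_-+p^2)^{-1}$, as in the resolvent method of Ref. [15]. We use throughout

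$$
\kappa=\sqrt{p^2+1},\qquad \omega=\sqrt{p^2+m^2}.
$$

For constant $m$ one has $S_p=m/\omega$. The divergence in Eq. (4) is linear in $m$, and we fix the counterterm by keeping the vacua at $m=\pm1$. The static field equation becomes

$$
\mathcal R[m]\equiv-\nu^2m''-2mq-\int d\rho(p)\Big(S_p[m]-\frac m\kappa\Big)=0 ,\tag{5}
$$

with $d\rho=\Gamma\,p\,dp$ and

$$
\nu=\frac{2G}{m_s}\,\frac{v_\phi}{v_F},\qquad m_s=\sqrt{2\lambda}\,\eta,\qquad \Gamma=\frac{Ng^3}{\pi\lambda\eta}.\tag{6}
$$

The parameter $\Gamma$ measures the back-reaction. At $\Gamma=0$ the solution is $\tanh(x/\nu)$, so $\nu$ is the ratio $G/\alpha_0$ that appears in the spectrum of Ref. [6].

Our proofs apply to any nonzero positive measure $\rho$ on $(0,\infty)$ with $\int d\rho/\kappa^3<\infty$. The bounds involve the two constants

$$
A=\int\frac{d\rho}{4\kappa^3},\qquad B=\int\frac{d\rho}{\kappa(\kappa+p)^2}.\tag{7}
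$$

In $2+1$ dimensions, $A=\Gamma/4$ and $B=\Gamma/3$. In $1+1$ dimensions, $d\rho=\Gamma_1dp$ with $\Gamma_1=2Ng^2/(\pi\lambda\eta^2)$, so $A=\Gamma_1/4$ and $B=\Gamma_1/2$.

By a *wall* we mean a $C^2$ function with bounded $m''$ and $m(\pm\infty)=\pm1$. No symmetry or monotonicity is assumed.

## III. SELF-CONSISTENT KINK

### A. Properties of the condensate

For bounded $m$, let $a$ and $b$ be the bounded solutions of

$$
a'+2p\sinh a=2m,\qquad -b'+2p\sinh b=2m .\tag{8}
$$

They exist because the interval $|a|\le\mathrm{arcsinh}(\|m\|_\infty/p)$ is forward invariant, and the same interval is backward invariant for $b$. The difference of two solutions obeys a linear equation with damping at least $2p$. Hence $a$ and $b$ are unique, increase with $m$, and are continuous under bounded pointwise convergence of $m$. Equations (8) also describe the left and right effective fields of a continuum Ising chain [16].

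The functions $X=m+pe^{-a}$ and $Y=-m+pe^{b}$ satisfy

$$
X'+X^2=-Y'+Y^2=\kappa^2+U=\omega^2+m' .\tag{9}
$$

For a wall, $e^{\int X}$ and $e^{-\int Y}$ are the solutions of $(H_-+p^2)f=0$ that decay at $-\infty$ and $+\infty$. Thus $D=1/(X+Y)$ and $D'=(X-Y)D$, and Eq. (4) gives

$$
S_p=\tanh h,\qquad h=\tfrac12(a+b).\tag{10}
$$

We use Eq. (10) to define $S_p$ for any bounded $m$. With $d=(a-b)/2$, Eqs. (8) read

$$
h'=-2p\cosh h\sinh d,\qquad d'=2m-2p\sinh h\cosh d .\tag{11}
$$

Four properties will be needed.

*(i) Monotonicity.* Linearizing Eqs. (8) gives $\delta S_p(x)=\int K(x,s)\,\delta m(s)\,ds$, where

$$
K(x,s)=\mathrm{sech}^2h(x)\times\begin{cases}\exp\big(-2p\int_s^x\cosh a\big),&s\le x,\\[2pt] \exp\big(-2p\int_x^s\cosh b\big),&s\ge x.\end{cases}\tag{12}
$$

Since $K>0$, raising $m$ anywhere strictly raises $S_p$ everywhere. The kernel is symmetric, because Eq. (11) gives $(\ln\mathrm{sech}^2h)'=2p(\cosh a-\cosh b)$.

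*(ii) Odd profiles.* If $m$ is odd, then $S_p$ is odd and $K(-x,-s)=K(x,s)$. For $0<s\le x$, Eq. (12) shows that $K(x,s)\ge K(x,-s)$. The two symmetries of $K$ extend this to all $x,s>0$. So, among odd functions, $S_p$ preserves order on $x>0$.

*(iii) Convergence.* Equations (11) give $S_p''=4p^2S_p-4mC$, with $C=p\cosh d/\cosh h$. If $|m|\le M$, then $|h|,|d|\le\mathrm{arcsinh}(M/p)$, so $|C-p|\le M^2/(2p)$. The bounded function $f=S_p-m/p$ solves

$$
-f''+4p^2f=4m(C-p)+m''/p .
$$

Using also $1/p-1/\kappa\le1/(2p^3)$, we obtain

$$
\Big|S_p-\frac m\kappa\Big|\le\frac{2M^3+2M+\|m''\|_\infty}{4p^3}.\tag{13}
$$

Since $|S_p|\le1$, the integral in Eq. (5) converges for every wall.

*(iv) Riccati comparison.* If $m$ is nondecreasing, comparison with the constant $m(x)$ gives $a\le\mathrm{arcsinh}(m/p)\le b$. Therefore

$$
X,Y\ge\omega\ge|m| .\tag{14}
$$

Suppose that $Z$ is bounded and positive and that $Z'+Z^2\ge X'+X^2$ on a left half-line. Then $(Z-X)'+(Z+X)(Z-X)\ge0$, which forces $Z\ge X$ there. The same holds with the inequalities reversed, and for $Y$ with the direction reversed.

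### B. Construction of the kink

We first take $\rho$ compactly supported in $(0,\infty)$.

Consider $m=\tanh cx$, for which $U=(c-1)\,\mathrm{sech}^2cx$. If $c\le1$, property (iv) gives $X,Y\le\kappa$. For $x>0$ it also gives $X(x)\le Y(x)$, because $U(x-t)\le U(x+t)$ for $t\ge0$. Hence

$$
S_p-\frac m\kappa=2m\Big(D-\frac1{2\kappa}\Big)-D'\ge0\qquad(x>0).
$$

All these inequalities reverse for $c\ge1$. The local part of $\mathcal R$ equals $2(\nu^2c^2-1)mq$. With $c_1=\min(1,1/\nu)$ and $c_2=\max(1,1/\nu)$, it follows that

$$
\mathcal R[\tanh c_1x]\le0\le\mathcal R[\tanh c_2x]\qquad(x>0).\tag{15}
$$

Set $L=4+\int d\rho/\kappa$ and

$$
\mathcal Tm=(L-\nu^2\partial_x^2)^{-1}\Big[6m-2m^3+\int d\rho\,S_p[m]\Big].
$$

Then $\mathcal Tm-m=-(L-\nu^2\partial_x^2)^{-1}\mathcal R[m]$. On functions with $|m|\le1$, the map $\mathcal T$ preserves order by (i) and commutes with translations. It therefore keeps a nondecreasing function nondecreasing. It also preserves oddness and, by (ii), the order of odd functions on $x>0$.

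By Eq. (15), the iterates $\mathcal T^j\tanh c_1x$ increase on $x>0$ and stay below $\tanh c_2x$. Their limit is a smooth, odd, nondecreasing solution of Eq. (5), with

$$
\tanh c_1x\le m(x)\le\tanh c_2x\qquad(x>0).\tag{16}
$$

We next determine the sign of $U$. From Eq. (9),

$$
S_p'+2mS_p=\Psi(X,Y)\equiv\frac{2(XY+m^2-p^2)}{X+Y}.
$$

Since $\partial_X\Psi=2(Y^2+p^2-m^2)/(X+Y)^2$, the function $\Psi$ increases in both arguments on $X,Y\ge|m|$. Applying $\partial_x+2m$ to Eq. (5) gives

$$
-\nu^2U''+(2m'+4m^2)U+2(\nu^2-1)m'^2=\int d\rho\Big[\Psi(X,Y)-\frac{m'+2m^2}{\kappa}\Big].\tag{17}
$$

Note that $U\to0$ at infinity, and that $m'+2m^2>0$ by Eq. (16). At an extremum $x_0$ of $U$, define $Z=\sqrt{\kappa^2+U(x_0)}$. At that point $Z\ge\omega$ and $\Psi(Z,Z)=(m'+2m^2)/Z$.

Let $\nu\ge1$, and suppose that $U$ has a positive global maximum at $x_0$. Then $X,Y\le Z$ by (iv), and $Z>\kappa$. The right side of Eq. (17) is nonpositive at $x_0$ and the left side is positive, which is impossible.

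Let $\nu\le1$, and suppose that $U$ has a negative global minimum at $x_0$. Then $X,Y\ge Z$ and $Z<\kappa$. The right side is nonnegative and the left side is negative, which is again impossible. We conclude that

$$
U\le0\quad\text{if }\nu\ge1,\qquad U\ge0\quad\text{if }\nu\le1 .\tag{18}
$$

For a general $\rho$, let $m_j$ be the solution for the restriction of $\rho$ to $[1/j,j]$. Equations (5) and (13) give, for any $P>0$,

$$
\nu^2\|m_j''\|_\infty\le1+2\rho\big((0,P]\big)+\big(4+\|m_j''\|_\infty\big)\int_{p>P}\frac{d\rho}{4p^3}.
$$

Choosing $P$ so that the last integral is below $\nu^2/2$ bounds $m_j''$ uniformly. A subsequence converges in $C^1_{\rm loc}$, and Eq. (13) permits dominated convergence in Eq. (5). The limit $m$ is an odd, nondecreasing wall that satisfies Eqs. (5), (16) and (18).

### C. Uniqueness

We use the sliding method [17]. It requires that $m+\delta$ be a strict supersolution far from the wall, so we establish this first. With $\chi_p(x)=\int K(x,s)\,ds$,

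$$
\mathcal R[m+\delta]=\int_0^\delta dt\,\Big\{6(m+t)^2-2+\int d\rho\Big(\frac1\kappa-\chi_p[m+t]\Big)\Big\}.\tag{19}
$$

As $|x|\to\infty$ and $t\to0$, Eq. (12) gives $\chi_p\to p^2/\kappa^3<1/\kappa$. To pass to this limit we need a $\rho$-integrable upper bound on $\chi_p-1/\kappa$.

For $p\ge1$, the estimate $K\le e^{-2p|x-s|}$ gives $\chi_p-1/\kappa\le1/(2p^3)$.

For $p\le1$, take $0\le t\le1/4$ and choose $x_1$ with $m(x_1)\ge3/4$. On $x\ge x_1$, Eqs. (8) for $m+t$ give $b\ge\ln(1/p)$ and $a\ge-\ln(5/p)$. They also give $a'\ge1/2$ whenever $a\le\ln(1/(2p))$. The region $x\le-x_1$ is treated in the same way. Since $\mathrm{sech}^2h\le\min(1,4e^{-|a+b|})$, we get

$$
\mathrm{sech}^2h(x)\le20\,e^{-(|x|-x_1)/2}+8p^2 .
$$

By symmetry, $K(x,s)\le\mathrm{sech}^2h(s)\,e^{-2p|x-s|}$. Therefore $\chi_p\le80e^{x_1/2}+8$.

Fatou's lemma now shows that the braces in Eq. (19) have lower limit at least $4$. So there are $R$ and $\delta_0>0$ such that

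$$
\mathcal R[m+\delta](x)>0\qquad\text{for }|x|\ge R,\quad 0<\delta\le\delta_0 .\tag{20}
$$

Let $\tilde m$ be any wall that solves Eq. (5). If it had a maximum $M>1$, then $S_p\le M/\sqrt{p^2+M^2}<M/\kappa$ there, giving $\mathcal R[\tilde m]>0$. The same argument applies to minima, so $|\tilde m|\le1$.

For small $\delta>0$, let $\tau_\delta$ be the least $\tau$ such that $m(x+\tau)+\delta\ge\tilde m(x)$ for all $x$. It exists because this inequality holds for large positive $\tau$ and fails for large negative $\tau$. The difference of the two sides tends to $\delta$ at infinity, so equality holds at some point $x_\delta$. By (i) and the ordering of second derivatives at a contact point,

$$
\mathcal R[m+\delta](x_\delta+\tau_\delta)\le\mathcal R[\tilde m](x_\delta)=0 .
$$

Equation (20) then gives $|x_\delta+\tau_\delta|<R$. Consequently $\tilde m(x_\delta)$ stays away from $\pm1$ as $\delta\to0$, and $x_\delta$ and $\tau_\delta$ stay bounded.

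Along a subsequence we obtain $m(\cdot+\tau)\ge\tilde m$, with contact at a finite point. Both functions solve Eq. (5), so the strict monotonicity in (i) forces them to coincide. **Thus Eq. (5) has exactly one wall solution up to translation.**

### D. Bounds on the slope

Equation (9) implies

$$
\frac{d}{dx}\,\frac{\omega^2+XY}{X+Y}=m'S_p,\qquad \frac{\omega^2+XY}{X+Y}=\omega+\tfrac12J(X,Y),
$$

where $J(X,Y)=2(X-\omega)(Y-\omega)/(X+Y)$. On $X,Y\ge\omega$, the function $J$ is nonnegative and increases in each argument.

We multiply Eq. (5) by $m'$ and integrate from $-\infty$. Equation (13) justifies exchanging the integrals, and we find the exact first integral

$$
\nu^2m'^2=q^2+\int d\rho\,\big[J(\kappa,\kappa)-J(X,Y)\big].\tag{21}
$$

Since $\kappa^2-\omega^2=q$, the quantity

$$
W(m)\equiv\int d\rho\,J(\kappa,\kappa)=\int d\rho\,\frac{(\kappa-\omega)^2}{\kappa}
$$

satisfies $Aq^2\le W\le Bq^2$. In $2+1$ dimensions, $W=\Gamma(1-|m|)^2(1+2|m|)/3$.

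For $\nu\le1$, Eq. (18) gives $X,Y\ge\kappa$, and then Eq. (21) gives $\nu m'\le q$. Hence $q\le m'\le q/\nu$.

For $\nu\ge1$, dropping $J(X,Y)$ from Eq. (21) gives a bound of Modica's type [18], $\nu^2m'^2\le q^2+W$. Together with Eq. (18), it yields $m'\le cq$, where

$$
\frac1c=\nu_-\equiv\max\Big(1,\frac{\nu}{\sqrt{1+B}}\Big).\tag{22}
$$

For the lower bound, let $\theta=(\sqrt{c^2+8c}-c)/2\in(0,1]$, so that $\theta^2=c(2-\theta)$. Set $Z=\omega+\theta(\kappa-\omega)$. Then

$$
|Z'|\le(1-\theta)m',\qquad Z^2-\omega^2\ge\theta^2q\ge(2-\theta)m' .
$$

Thus $Z^2\pm Z'\ge\omega^2+m'$, and (iv) gives $X,Y\le Z$. Because $Z\ge\theta\kappa$,

$$
J(X,Y)\le\frac{\theta^2(\kappa-\omega)^2}{Z}\le\theta J(\kappa,\kappa).
$$

Equation (21) therefore gives

$$
q^2+(1-\theta)W(m)\le\nu^2m'^2\le q^2+W(m)\qquad(\nu\ge1).\tag{23}
$$

For $\nu\ge1$ we define

$$
\nu_+=\frac{\nu}{\sqrt{1+(1-\theta)A}},\tag{24}
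$$

and for $\nu<1$ we put $\nu_-=\nu$ and $\nu_+=1$. In all cases,

$$
\boxed{\ \frac{1-m^2}{\nu_+}\le m'\le\frac{1-m^2}{\nu_-}\ }\tag{25}
$$

Both $\nu_+$ and $\nu_-$ lie between $1$ and $\nu$. In particular, the wall is strictly increasing.

## IV. DISCRETE FERMION SPECTRUM

Let $0=\varepsilon_0^2<\varepsilon_1^2\le\dots$ be the min–max values of $H_+$. They equal the continuum threshold $1$ once the eigenvalues are exhausted. In physical units, the trapped states form the chiral band $E=k$ and the massive bands

$$
E_n=\pm\sqrt{k^2+G^2\varepsilon_n^2},\qquad n=1,\dots,N_b .\tag{26}
$$

Here $N_b$ counts the $n\ge1$ with $\varepsilon_n<1$, per flavor and per sign of the energy. For the fixed kink $\tanh(x/\nu)$, the Pöschl–Teller levels [5,6] are $\varepsilon_n=e_n(\nu)$, where

$$
e_n(\nu)^2=\frac n\nu\Big(2-\frac n\nu\Big)\quad(n<\nu),\qquad e_n(\nu)=1\quad(n\ge\nu).\tag{27}
$$

The condition $n<\nu$ expresses normalizability. It replaces the range $n<2\nu$ stated in Ref. [6].

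To turn Eq. (25) into spectral bounds, we adapt Caffarelli's contraction argument and Milman's contraction principle [19]. Let $m_1$ and $m_2$ be walls with

$$
m_1'\le c(1-m_1^2),\qquad m_2'\ge c(1-m_2^2)
$$

for some $c>0$. Let $w_i\propto e^{-2\int m_i}$ be their normalized zero-mode densities. Factoring out the zero mode turns $H_+$ into the quadratic form $\int f'^2w_i$ on $L^2(w_i)$.

Let $T$ be the increasing map that transports $w_1$ to $w_2$, so that $T'=w_1/w_2(T)$. Each density divided by its tail mass tends to $2$, and the tail masses agree. Hence $T'\to1$ at $\pm\infty$.

Suppose that $T'$ has a maximum larger than $1$. There $T''=0$, and $(\ln T')'=0$ gives $m_2(T)T'=m_1$. Then

$$
\tfrac12(\ln T')''=m_2'(T)\,T'^2-m_1'\ge c\,(T'^2-1)>0,
$$

which contradicts maximality. Thus $T'\le1$. The isometry $f\mapsto f\circ T$ does not increase the quadratic form, so $\varepsilon_n[m_1]\le\varepsilon_n[m_2]$ for all $n$.

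Comparing the self-consistent wall with $\tanh(x/\nu_\pm)$, we obtain for every coupling and every $n$

$$
\boxed{\ e_n(\nu_+)\le\varepsilon_n\le e_n(\nu_-)\ }\tag{28}
$$

and consequently

$$
\lceil\nu_-\rceil-1\le N_b\le\lceil\nu_+\rceil-1 .\tag{29}
$$

The threshold for massive bands can be located exactly. For $\nu\le1$, Eq. (29) gives $N_b=0$. For $\nu>1$ we have $U\le0$, and $U\not\equiv0$ because $\tanh x$ does not solve Eq. (5). An attractive well in one dimension always binds, so $H_-$ has an eigenvalue below $1$. The operator $H_-$ has no zero mode and shares its nonzero spectrum with $H_+$. Therefore, independently of $\rho$,

$$
\boxed{\ N_b\ge1\iff \frac{v_\phi}{v_F}>\frac{m_s}{2G}\ }\tag{30}
$$

Equation (29) loses force when $B\ge\nu^2-1>0$, since then $\nu_-=1$ and $\nu_+=\nu$. To cover this strong-coupling regime, we return to Eq. (21) with $\nu>1$. Since $X,Y\le\kappa$,

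$$
J(\kappa,\kappa)-J(X,Y)\ge J(\kappa,\kappa)-J(X,\kappa)=\frac{q(\kappa-X)}{\kappa(\kappa+X)}\ge\frac{q(\kappa-X)}{2\kappa^2}.
$$

By Eq. (9), $(\kappa-X)'+(\kappa+X)(\kappa-X)=|U|$. Hence $\kappa-X\ge\int_0^\infty e^{-2\kappa t}|U(x-t)|\,dt$. Moreover, $m'\le q$ gives

$$
\nu^2m'^2-q^2\le q\big[(\nu^2-1)m'-|U|\big].
$$

Combining these estimates, we find

$$
(\nu^2-1)m'\ge|U|+\int\frac{d\rho}{2\kappa^2}\int_0^\infty e^{-2\kappa t}|U(x-t)|\,dt .\tag{31}
$$

We integrate Eq. (31) against the nondecreasing weights $1$ and $\max(x,0)$. With $r=(\nu^2-1)/(1+A)$, the result is

$$
\int|U|\,dx\le2r,\qquad \int_0^\infty x|U|\,dx\le r\int_0^\infty(1-m)\,dx\le r(r+\ln2).\tag{32}
$$

The last step uses $1-m=(m'+|U|)/(1+m)$ and the evenness of $U$.

We now apply two classical inequalities for $-\partial_x^2-|U|$ [20]. The ground-state binding energy is at most $\frac14(\int|U|)^2$. The number of Dirichlet bound states on the half-line, which are the odd states here, is at most $\int_0^\infty x|U|$. Even and odd states alternate, so for $\nu>1$

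$$
\boxed{\ 0<1-\varepsilon_1^2\le r^2,\qquad 1\le N_b\le1+2\lfloor r(r+\ln2)\rfloor\ }\tag{33}
$$

In particular, $N_b=1$ when $r\le2/3$. In $2+1$ dimensions this condition reads $\Gamma\ge6\nu^2-10$.

## V. DISCUSSION

### A. Spectrum

As $\Gamma\to0$ with $\nu\ge1$, both $\nu_\pm$ tend to $\nu$, and Eq. (28) returns the fixed-kink spectrum. At $\nu=1$ the bounds coincide for every $\Gamma$. We then recover the exact profile $\tanh x$ of Refs. [9–11] and learn that it is the only wall.

For $\nu>1$, the back-reaction can only raise the levels and reduce their number. For wide walls, $\nu_-\to\infty$ and $\theta\to0$. Equation (23) then fixes the slope with vanishing relative error. The number of bands lies asymptotically between $\nu/\sqrt{1+\Gamma/3}$ and $\nu/\sqrt{1+\Gamma/4}$.

As an illustration, take the values $G=500$ meV and $\nu=25$ of Ref. [6], which leave $\Gamma$ undetermined. Evaluating Eqs. (22), (24), (28) and (29) gives:

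| $\Gamma$ | $\nu_-$ | $\nu_+$ | $N_b$ | Gap $2G\varepsilon_1$ (meV) |
|---|---|---|---|---|
| 0 | 25 | 25 | 24 | 280 |
| 1 | 21.65 | 23.02 | 21–23 | 291–301 |
| 9 | 12.5 | 16.02 | 12–16 | 347–392 |

For $\Gamma\ge3740$, a single massive band remains. It approaches the continuum as $\Gamma$ grows but never reaches it.

In $1+1$ dimensions, Naculich [12] found within his ansatz that the kink size lies between the classical size and the fermion Compton wavelength. Equation (25) proves this pointwise for the true solution. His WKB contraction factor is approximately $(1+0.40\,\Gamma_1)^{-1/2}$ in our variables. It lies between our wide-wall bounds, which have coefficients $1/4$ and $1/2$.

### B. Charge carrier density distribution

The density in the chiral band is $w(x)=w(0)\exp(-2\int_0^xm)$. Integrating Eq. (25) gives

$$
\mathrm{sech}^{2\nu_-}\!\Big(\frac{x}{\nu_-}\Big)\le\frac{w(x)}{w(0)}\le\mathrm{sech}^{2\nu_+}\!\Big(\frac{x}{\nu_+}\Big).\tag{34}
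$$

Since $m'>0$, this density is strictly log-concave and has one peak. Reference [6] raises the possibility of a double-humped zero mode in connection with the experiment [4]. Uniqueness shows that the Dirac sea cannot produce one in this model at any coupling.

The chiral spinor has only one nonzero component, so it does not contribute to $\bar\psi\psi$. At zero temperature, the same wall and spectrum therefore remain self-consistent for any chemical potential with $|\mu|<G\varepsilon_1$. We make no uniqueness claim at $\mu\neq0$.

## VI. CONCLUSIONS

We have extended the analysis of fermions trapped on a Lorentz-violating kink from a fixed background to the self-consistent problem with the full Dirac sea. The wall exists and is unique at all couplings, and every trapped level lies between two explicit Pöschl–Teller levels. The velocity at which massive channels first appear is independent of the back-reaction. Their number is not, and it falls to one at strong coupling.

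These results concern static planar walls with a classical scalar field. They give bounds on the profile rather than a closed form. Scalar loops, Coulomb interactions and occupied massive bands are not included, and each would require further ideas.
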